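\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\def\A{\operatorname{A}}
\def\E{\operatorname{E}}
\def\F{\operatorname{F}}
\def\G{\operatorname{G}}
\def\O{\operatorname{O}}
\def\U{\operatorname{U}}
\def\SO{\operatorname{SO}}
\def\Sp{\operatorname{Sp}}
\def\SU{\operatorname{SU}}
\def\Spin{\operatorname{Spin}}
\def\GL{\operatorname{GL}}
\def\Aut{\operatorname{Aut}}
\def\Int{\operatorname{Int}}
\def\ad{\operatorname{ad}}
\def\tr{\operatorname{tr}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frp}{\mathfrak{p}}
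\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Counting elementary abelian 2-subgroups]{Counting elementary abelian 2-subgroups of compact exceptional Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J.~Yu's theorem that the automorphism groups of the compact simple Lie
algebras of types $\E_6,\E_7,\E_8,\F_4,\G_2$ have $51,78,66,12,4$ conjugacy classes of elementary
abelian 2-subgroups. A trace computation reduces most of the count to Witt's theorem over $\bbF_2$.
The remaining classes come from $\F_4$ or from the quaternion group.
\end{abstract}

\maketitle

\section{Introduction}

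A group isomorphic to $(\bbZ/p\bbZ)^r$, $r\geq 0$, is called \emph{elementary abelian} of rank $r$.
We are concerned with such subgroups, for $p=2$, of $G=\Aut(\fru)$, where $\fru$ is a compact simple
Lie algebra of exceptional type. Those which lie in a torus, the \emph{toral} ones, are governed by
the Weyl group. The others are related to torsion in cohomology by the work of Borel \cite{Bo}.

Adams \cite{Ad} found the maximal elementary abelian 2-subgroups of $\E_8$. Cohen and Seitz \cite{CS}
computed the maximal rank in each exceptional type, and Griess \cite{Gr} described the maximal
non-toral elementary abelian $p$-subgroups for all $p$. For odd $p$, the non-toral classes are listed
in \cite{AGMV}. The case $p=2$ was settled by Yu \cite{Yu}, on whose work the later tables of
\cite{ADL} rely. His main theorem is the following.

\begin{thm}[Yu]\label{T:main}
The number of conjugacy classes of elementary abelian $2$-subgroups of $\Aut(\fru)$ is $4$ for
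$\frg_2$, $12$ for $\frf_4$, $51$ for $\fre_6$, $78$ for $\fre_7$ and $66$ for $\fre_8$.
\end{thm}

Yu's proof, the only one we know of, starts from a classification in the projective matrix groups and
from the list of Klein four subgroups in \cite{HY}. It determines the fusion of involutions from each
symmetric subgroup, and separates the resulting families by several numerical invariants. The proof
given here needs none of these steps, and it does not use the results of Adams or Griess. Its inputs
are Cartan's list of involutions and the classical facts stated in Section \ref{S:quad} and
Subsection \ref{SS:inv}. It also produces a representative of every class. The classical types and
the automizer groups, which \cite{Yu} treats in addition to Theorem \ref{T:main}, are not considered.

Two observations do most of the work. First, suppose that an elementary abelian 2-subgroup $F$ has a
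subgroup of index 2 whose complement consists of Chevalley involutions; we then call $F$ \emph{split}.
Averaging traces shows that $F$ acts by $\pm1$ on a Cartan subalgebra (Lemma \ref{L:trace}), and it
follows that there are exactly as many split classes as toral classes. Second, an involution attached
to a long root lies in a canonical subgroup $\Sp(1)$, and the action of $F$ on these subgroups detects
whether $F$ is toral (Lemma \ref{L:root}). Few subgroups are neither toral nor split, as
Table \ref{Ta:count} shows.

\begin{table}[ht]
\caption{The conjugacy classes in type $\E$}\label{Ta:count}\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline & toral & split, not toral & from $\F_4$ & other & total\\ \hline
$\fre_6$ & 18 & 18 & 12 & 3 & 51\\ \hline
$\fre_7$ & 32 & 28 & 12 & 6 & 78\\ \hline
$\fre_8$ & 31 & 23 & 12 & 0 & 66\\ \hline
\end{tabular}
\end{table}

Several ingredients are due to others. The passage from $\E_7$ and $\E_8$ to $\E_6$, and from $\E_6$
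to $\F_4$, is Yu's. So is the subgroup $H_F$ of Section \ref{S:E7}, and his subgroup $H_x$ in type
$\E_8$ is the kernel of the action studied in Lemma \ref{L:root}. Lemma \ref{L:quat} extends his
treatment of $\F_4$. The group generated by the involutions of a maximal torus and a Chevalley
involution goes back to \cite{Ad,CS,Gr}, and Griess used the quadratic form on the former. Split
subgroups correspond to the pure gradings of Hesselink \cite{Hs}. Draper, Elduque and Kochetov
\cite{DEK} classified the pure gradings of type $\E$ with zero neutral component by means of quadratic
forms over $\bbF_2$. The proof of Lemma \ref{L:trace} is the usual dimension count for a symmetric
pair, but we have not seen it used for this purpose.

Section \ref{S:quad} contains the linear algebra, and Section \ref{S:general} the lemmas common to
several types. Theorem \ref{T:main} is proved for $\G_2,\F_4,\E_6,\E_7,\E_8$ in Sections
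\ref{S:G2}--\ref{S:E8}.

\smallskip

\noindent\emph{Notations.}
The identity component of a group $K$ is $K_0$, and $\widetilde G$ is the simply connected cover of
$G_0=\Int(\fru)$. Recall that $G=G_0$ except in type $\E_6$, where the index is 2. We fix a maximal
torus $T\subset G_0$, with Lie algebra $\frt$ of dimension $\ell$, Weyl group $W$ and root lattice
$Q$, and put $T_2=\{t\in T: t^2=1\}$. Simple roots are numbered as in Bourbaki, and
$h_\alpha=\alpha^\vee(-1)\in T_2$ for a root $\alpha$.

The letter $F$ always denotes an elementary abelian 2-subgroup of $G$, and ``class'' means conjugacy
class of such subgroups. A \emph{hyperplane} of $F$ is a subgroup of index 2. We write $\fru^F$ for
the fixed subalgebra. Its dimension is the average over $F$ of the trace $\tr$ on $\fru$.

\section{Quadratic spaces}\label{S:quad}

Let $U$ be a finite-dimensional space over $\bbF_2$ with a quadratic form $q$ and polar form
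$b(u,v)=q(u+v)+q(u)+q(v)$. Let $R(U)$ be the subspace of the radical of $b$ on which $q$ vanishes, and
call $U$ \emph{regular} if $R(U)=0$. In general $U=R(U)\perp U'$, where $U'\cong U/R(U)$ is regular.

Up to isometry there is one regular space in each odd dimension. In each even dimension $2m>0$ there
are two, $\cO^{\pm}_{2m}$, having $2^{2m-1}\mp2^{m-1}$ vectors with $q=1$. We put $\cO_0^+=0$; there
is no space $\cO_0^-$. Signs multiply under orthogonal sums.

We use \emph{Witt's theorem} in the following form \cite[Theorem 8.3]{EKM}: an isometry between two
subspaces of $U$ which meet the radical of $b$ trivially extends to an isometry of $U$. The same holds
for a non-degenerate alternating form.

\begin{lemma}\label{L:count}
\begin{itemize}
\item[(1)] The subspaces of $\cO_8^+$ fall into $31$ isometry types, and those of $\cO_6^-$ into $18$.
Exactly $4$ types occur in $\cO_6^+$ but not in $\cO_6^-$.
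\item[(2)] Exactly $8$ of the $31$ types have a hyperplane outside which $q$ vanishes.
\end{itemize}
\end{lemma}

\begin{proof}
(1) If $q$ vanishes on an $r$-dimensional subspace $R\subset\cO^\epsilon_{2n}$, then
$R^\perp/R\cong\cO^\epsilon_{2n-2r}$. Conversely,
$\cO^\epsilon_{2n}\cong\cO^+_{2r}\perp\cO^\epsilon_{2n-2r}$ whenever the last space exists. So a space
$U$ with $\dim R(U)=r$ embeds in $\cO^\epsilon_{2n}$ if and only if $\cO^\epsilon_{2n-2r}$ exists and
$U'$ embeds in it.

Let $m\geq1$. Every regular space of dimension less than $2m$ embeds in $\cO^\epsilon_{2m}$, as one
sees by splitting off planes, and there are $1+m+2(m-1)=3m-1$ such spaces. Hence $\cO^\epsilon_{2m}$
has $3m$ types of regular subspaces. Summing over $r$ gives $12+9+6+3+1=31$ and $9+6+3=18$. The types
found in $\cO_6^+$ but not in $\cO_6^-$ are those with $U'=\cO^+_{6-2r}$, $0\leq r\leq3$.

(2) Suppose that $q$ vanishes outside a hyperplane $U_0$ of $U$, and take $v\in U\setminus U_0$. Then
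$q(u)=b(u,v)$ for $u\in U_0$, so $q$ is linear on $U_0$. If it is zero there, then $q=0$ on $U$ and
$1\leq\dim U\leq4$. Otherwise its kernel $R$ is orthogonal to $U_0$ and to $v$, and
$U\cong R\perp\cO_2^+$ with $0\leq\dim R\leq3$. Each of these eight spaces has the stated property.
\end{proof}

\section{Exceptional compact simple Lie groups}\label{S:general}

\subsection{Involutions}\label{SS:inv}

Table \ref{Ta:inv} lists the conjugacy classes of involutions $x\in G$ by their fixed algebras
$\fru^x$. This is Cartan's classification \cite[Chapter X]{He}. A \emph{root involution} is a
conjugate of $h_\alpha$ with $\alpha$ long. In type $\E$, a \emph{Chevalley involution} is one which
acts as $-1$ on some Cartan subalgebra. The outer involutions are the Chevalley involutions of
$\fre_6$ and the conjugates of the involution $\omega$ with $\fre_6^\omega=\frf_4$.

\begin{table}[ht]
\caption{Fixed algebras of involutions}\label{Ta:inv}\centering
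\begin{tabular}{|c|c|c|c|c|}
\hline & root & Hermitian & Chevalley (type $\E$) & other\\ \hline
$\frg_2$ & $\mathfrak{sp}(1)\oplus\mathfrak{sp}(1)$ & & & \\ \hline
$\frf_4$ & $\mathfrak{sp}(3)\oplus\mathfrak{sp}(1)$ & & & $\mathfrak{so}(9)$\\ \hline
$\fre_6$ & $\mathfrak{su}(6)\oplus\mathfrak{sp}(1)$ & $\mathfrak{so}(10)\oplus\bbR$ & $\mathfrak{sp}(4)$ & $\frf_4$\\ \hline
$\fre_7$ & $\mathfrak{so}(12)\oplus\mathfrak{sp}(1)$ & $\fre_6\oplus\bbR$ & $\mathfrak{su}(8)$ & \\ \hline
$\fre_8$ & $\fre_7\oplus\mathfrak{sp}(1)$ & & $\mathfrak{so}(16)$ & \\ \hline
\end{tabular}
\end{table}

We also use the following classical facts.

\begin{itemize}
\item[(F1)] The centralizer of $\frt$ in $G$ is $T$. Two subgroups of $T$ which are conjugate in $G$
are conjugate under $N_G(T)$.

\item[(F2)] The centralizer of an abelian subalgebra of $\fru$, in $G_0$ or in $\widetilde G$, is
connected. Up to conjugacy it contains the fixed maximal torus, and its root system is generated by a
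set of simple roots. In $\widetilde G$ its derived group is simply connected. The centralizer of any
element of $\widetilde G$ is connected, so two commuting elements of $\widetilde G$ lie in a torus.
See \cite{Bo,St}.

\item[(F3)] For $\fru=\frg_2,\frf_4,\fre_6$ and $\alpha$ long, the centralizer of $\alpha^\vee(-1)$ in
$\widetilde G$ is $(M\times\Sp(1))/\langle(-1,-1)\rangle$, where $M=\Sp(1),\Sp(3),\SU(6)$ respectively
and the second factor is attached to $\alpha$ (see \cite{Wo}). The centralizer of $\omega$ in
$\Aut(\fre_6)$ is $\langle\omega\rangle\times\F_4$. A Hermitian involution $x$ lies in the circle
whose Lie algebra is the center of $\fru^x$.

\item[(F4)] In type $\E$, give $\bar Q=Q/2Q$ the form $q(\bar v)=\frac12(v,v)\bmod 2$, where roots have
norm 2. For $\fre_6,\fre_7,\fre_8$ this is $\cO_6^-$, the regular space of dimension 7, and $\cO_8^+$.
The group $N_G(T)$ acts on $\bar Q$ as the full orthogonal group. For $\fre_7$ the radical of $b$ is
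$\{0,z\}$, and the orthogonal group induces the full symplectic group on $\bar Q/\langle z\rangle$. In
all three cases the pairs of opposite roots correspond bijectively to the vectors with $q=1$ outside
the radical. See \cite[Sections 2.1, 2.2]{DEK}.
\end{itemize}

Since $G_0$ is adjoint, $T_2$ is the dual of $\bar Q$. For $\fre_6$ and $\fre_8$, the form $b$
identifies $T_2$ with $\bar Q$ and $h_\alpha$ with $\bar\alpha$. By (F1), (F4) and Witt's theorem, the
toral classes in these two types correspond to the isometry types of subspaces of $\bar Q$, and the
root involutions in $T_2$ are the vectors with $q=1$.

\subsection{Toral subgroups and root involutions}

The first lemma is well known; compare \cite[Section 3]{ADL}.

\begin{lemma}\label{L:toral}
The following are equivalent: $F$ is toral; $\fru^F$ has rank $\ell$; $F\subset C_G(F)_0$.
\end{lemma}

\begin{proof}
The first two conditions are equivalent by (F1), and the first implies the third. If the third holds,
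then $F$ is central in the compact connected group $C_G(F)_0$, so it lies in a torus.
\end{proof}

For a root involution $x=h_\alpha$, let $\frs_x\cong\mathfrak{sp}(1)$ be the subalgebra attached to
$\pm\alpha$. It generates a subgroup $\Sp(1)_x\cong\Sp(1)$ with center $\langle x\rangle$. The group
$C_G(x)$ preserves $\frs_x$: in type $\G_2$ it is connected, and in the other types $\frs_x$ is the
only 3-dimensional ideal of $\fru^x$. Hence $\frs_x$ is well defined for every root involution $x$,
and $C_G(x)$ acts on it through $\SO(3)$.

\begin{definition}
A root involution $x\in F$ is \emph{anisotropic} in $F$ if $\frs_x^F=0$. Equivalently, the image of
$F$ in $\Aut(\frs_x)=\SO(3)$ is a Klein four group.
\end{definition}

\begin{lemma}\label{L:root}
Let $x\in F$ be a root involution.
\begin{itemize}
\item[(1)] If $x$ is anisotropic, then $F$ is not toral. Otherwise $x\in C_G(F)_0$.
\item[(2)] If $y\in F$ acts non-trivially on $\frs_x$, then $xy$ is conjugate to $y$.
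\item[(3)] If $y\in F$ is a root involution, then $\langle x,y\rangle$ is toral.
\end{itemize}
\end{lemma}

\begin{proof}
(1) A torus containing $F$ acts on $\frs_x$ through a torus of $\SO(3)$, so it fixes a non-zero
vector. On the other hand, a non-zero vector of $\frs_x^F$ generates a circle in $C_G(F)$, and every
circle subgroup of $\Sp(1)_x$ contains $x$.

(2) The element $y$ acts on $\frs_x$ as a half turn. So it inverts some $c\in\Sp(1)_x$ with $c^2=x$,
and $cyc^{-1}=c^2y=xy$.

(3) Since $x$ acts trivially on $\frs_x$, and $y$ on $\frs_y$, neither is anisotropic in
$\langle x,y\rangle$. Apply (1) and Lemma \ref{L:toral}.
\end{proof}

\subsection{Split subgroups}

Here $\fru$ is of type $\E$. Fix an involution $\theta\in G$ acting as $-1$ on $\frt$. It commutes with
$T_2$. By (F1), the elements acting as $-1$ on $\frt$ form the coset $\theta T$, and they are all
conjugate under $T$ because $t^{-1}\theta t=\theta t^2$. As $\theta$ interchanges opposite root
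spaces, every Chevalley involution has trace $-\ell$.

\begin{definition}
The group $F$ is \emph{split} if it has a hyperplane $V$ such that $F\setminus V$ consists of
Chevalley involutions. Such a $V$ is called a \emph{base} of $F$. The group $F$ is \emph{exotic} if it
is neither toral nor split.
\end{definition}

\begin{lemma}\label{L:trace}
If $F$ is split with base $V$, then after conjugation $V\subset T_2$ and
$F=V\times\langle\theta\rangle$.
\end{lemma}

\begin{proof}
Take $x\in F\setminus V$, and let $\frk$ and $\frp$ be its $+1$ and $-1$ eigenspaces on $\fru^V$. Then
\[
\dim\frk-\dim\frp=\tr(x|_{\fru^V})=\frac1{|V|}\sum_{v\in V}\tr(xv)=-\ell .
\]
Let $\frb$ be a maximal abelian subspace of $\frp$, and choose $X\in\frb$ with the same centralizer as
$\frb$. The kernel of $\ad X:\frp\to\frk$ is $\frb$, so $\dim\frb\geq\ell$. Thus $\frb$ is a Cartan
subalgebra of $\fru$, and we may assume that $\frb=\frt$. Now $V\subset T_2$ and $x\in\theta T$, and
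conjugation by an element of $T$ takes $x$ to $\theta$.
\end{proof}

So the non-exotic groups are those conjugate into $T_2\times\langle\theta\rangle$. In particular, a
group with an exotic subgroup is exotic.

\begin{prop}\label{P:split}
The map $V\mapsto V\times\langle\theta\rangle$, $V\subset T_2$, induces a bijection from the toral
classes to the split classes.
\end{prop}

\begin{proof}
Conjugate subgroups of $T_2$ are conjugate by an element of $N_G(T)$. This element preserves
$\theta T$, so after multiplying it by an element of $T$ we may assume that it commutes with $\theta$.
Hence the map is well defined on classes, and it is surjective by Lemma \ref{L:trace}. In particular,
two split groups with conjugate bases are conjugate.

For injectivity we must show that two distinct bases $V,V'$ of one group $F$ are conjugate. The set
$V\setminus V'$ lies in $F\setminus V'$, so it consists of Chevalley involutions. Thus $V$ is split
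with base $V\cap V'$. By symmetry so is $V'$, and therefore $V$ and $V'$ are conjugate.
\end{proof}

\subsection{Subgroups from the quaternion group}

For $\fru=\frg_2,\frf_4,\fre_6$ the center of $\widetilde G$ has odd order. So every $F\subset G_0$
lifts uniquely to an isomorphic subgroup of $\widetilde G$.

\begin{lemma}\label{L:quat}
Consider the subgroups $F\subset G_0$ which contain an anisotropic root involution. For $\frg_2$ they
form one class, of rank $3$. For $\frf_4$ and for $\fre_6$ they form three classes, with
representatives $P_0,P_1,P_2$ of ranks $3,4,5$.
\end{lemma}

\begin{proof}
Let $x\in F$ be anisotropic, and lift $F$ to the group $(M\times\Sp(1))/\langle(-1,-1)\rangle$ of
(F3). Write $[m,s]$ for the image of $(m,s)$, and identify $m\in M$ with $[m,1]$, so that
$x=-1\in M$. After conjugating by $\Sp(1)$ we have
\[
F=\langle[a,\mathbf i],[b,\mathbf j]\rangle\times(F\cap M).
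\]
The two displayed elements are commuting involutions if and only if $a^2=b^2=-1$ and $ab=-ba$. These
relations make the natural module $\bbH$, $\bbH^3$ or $\bbC^6$ of $M$ a module over the quaternions.
It is an orthogonal sum of copies of the unique irreducible one, which is $\bbH$ in the first two
cases and $\bbC^2$ in the third. So such a pair $(a,b)$ exists and is unique up to conjugacy in $M$.
(For $\SU(6)$, rescale a conjugating element of $\U(6)$.)

The centralizer of $(a,b)$ in $M$ is $\O(1)$, $\O(3)$ or $\{g\in\U(3):\det g=\pm1\}$. This is
$\langle x\rangle\times M_1$ with $M_1=1$, $\SO(3)$ or $\SU(3)$. Therefore
$F\cap M=\langle x\rangle\times D$, where $D$ can be any elementary abelian 2-subgroup of $M_1$. In
$\SO(3)$ and $\SU(3)$ such a subgroup is conjugate into the diagonal Klein four group, whose three
involutions are conjugate. So it is determined up to conjugacy by its rank $0$, $1$ or $2$.
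\end{proof}

\subsection{Reduction to $\E_6$}\label{SS:levi}

Let $\fru=\fre_7$ or $\fre_8$. Put
\[
S=\{t\in T:\alpha_1(t)=\dots=\alpha_6(t)=1\},\qquad Z=S\cap T_2 .
\]
As $G$ is adjoint, $S$ is a torus of dimension $\ell-6$. Let $\fra$ be its Lie algebra and let
$L=C_G(\fra)$. This is a connected group with center $S$ and Lie algebra $\frl=\fre_6\oplus\fra$. Its
derived group $L'$ meets $S$ in a group of odd order. We claim that
\begin{equation}\label{E:levi}
\fru^Z=\frl,\qquad C_G(Z)=L\sqcup\theta L .
\end{equation}

For $\fre_7$, the coefficient of $\alpha_7$ in a root is $0$ or $\pm1$. So $\fru^Z=\frl$, and $Z$ is
generated by a Hermitian involution. The group $C_G(Z)$ acts on the line $\fra$ by $\pm1$.

For $\fre_8$, the roots orthogonal to $\E_6$ form a system of type $\A_2$, and the three involutions
of $Z$ are the $h_\beta$ with $\beta$ in this system. A root trivial on $Z$ has even inner product
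with every such $\beta$. It is therefore not one of them, and so it is orthogonal to all of them. Thus
$\fru^Z=\frl$. The group $C_G(Z)$ preserves the three lines $\frs_x\cap\fra$, $1\neq x\in Z$, so it
acts on the plane $\fra$ by $\pm1$. This proves \eqref{E:levi} in both cases.

Restriction to $\fre_6$ defines a homomorphism $\pi:C_G(Z)\to\Aut(\fre_6)$. It maps $L$ onto
$\Int(\fre_6)$ and $\theta$ to an outer involution. Hence it is surjective with kernel $S$.

\begin{lemma}\label{L:levi}
\begin{itemize}
\item[(1)] Every elementary abelian $2$-subgroup of $\Aut(\fre_6)$ equals $\pi(F)$ for some
$F\supset Z$. The class of $F$ is determined by the class of $\pi(F)$.
\item[(2)] If $F\supset Z$ is exotic, then so is $\pi(F)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The group $L'\langle\theta\rangle$ maps onto $\Aut(\fre_6)$ with kernel of odd order. So an
elementary abelian 2-subgroup $K\subset\Aut(\fre_6)$ is the isomorphic image of a Sylow 2-subgroup
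$K'$ of its preimage there. The group $K'\times Z$ proves the first assertion.

Now let $F\supset Z$ be any group with $\pi(F)=K$. Since $\pi^{-1}(K)\cap L=(K'\cap L)\times S$, we
have $F\cap L=(K'\cap L)\times Z$. If $K'\subset L$, this says that $F=K'\times Z$. Otherwise take
$y\in K'\setminus L$. Then $F$ contains $ys$ for some $s\in S$. As $y$ inverts $S$, we have
$ys=t^{-1}yt$ for any $t\in S$ with $t^2=s$. Since $t$ centralizes $F\cap L$, the group $F$ is
conjugate to $K'\times Z$. The second assertion follows because $\pi$ is surjective.

(2) If $\pi(F)$ is toral, then $F\subset L$ and $\fru^F=\fre_6^{\pi(F)}\oplus\fra$ has rank $\ell$, so
$F$ is toral. If $\pi(y)$ is a Chevalley involution, then $y$ acts as $-1$ both on $\fra$ and on a
Cartan subalgebra of $\fre_6$. So if $\pi(F)$ is split, then $F$ is split.
\end{proof}

\section{$\G_2$}\label{S:G2}

All involutions are root involutions, and $T_2$ has rank 2. So there are three toral classes, of ranks
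$0,1,2$. By Lemmas \ref{L:toral} and \ref{L:root}(1), $F$ is non-toral if and only if it contains an
anisotropic root involution. By Lemma \ref{L:quat} these groups form one class. The total is $4$.

\section{$\F_4$}\label{S:F4}

\begin{prop}\label{P:F4}
The group $\F_4=\Aut(\frf_4)$ has $12$ classes. The class of $F$ is determined by the order $|F|$ and
the isomorphism type of $\fru^F$.
\end{prop}

\begin{proof}
Here $G=\widetilde G$, so $T_2=Y/2Y$ with $Y$ the coroot lattice. We may take
$Y=\bbZ^4+\bbZ(\frac12,\frac12,\frac12,\frac12)$. The coroots of the long roots are its 24 vectors of
length 1, and two of them are congruent modulo $2Y$ only if they are equal or opposite. So $T_2$
contains exactly 12 root involutions. The other four elements form a subgroup $A$, the image of the
lattice of integer vectors with even coordinate sum.

An element of $W$ acting trivially on $T_2$ sends each of the 24 vectors to itself or its negative.
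They form an irreducible root system, so the element is $\pm1$. Thus the image of $W$ in $\GL(T_2)$
has order $1152/2=576$, which is the order of the stabilizer of $A$ in $\GL(T_2)$. Consequently the
class of $F\subset T_2$ is given by the ranks of $F\cap A$ and $F/(F\cap A)$. Each is $0$, $1$ or $2$,
so there are 9 toral classes.

For any $F$, let $A_F$ be the set of elements which are not root involutions. It is a subgroup,
because any two elements of $F$ lie in a torus by (F2). Its involutions have trace $-6$ on the
26-dimensional module, which restricts to $\Spin(9)$ as $1+9+16$. Since $26-7\cdot6<0$, it has no
subgroup of order 8. So $A_F$ has rank at most 2 and is toral.

If $F$ is not toral, then $F\neq A_F$, so $F$ is generated by its root involutions. By Lemmas
\ref{L:toral} and \ref{L:root}(1), one of them is anisotropic. The non-toral classes are therefore
those of $P_0,P_1,P_2$, and the total is 12.

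Finally, the rank of $\fru^F$ decides whether $F$ is toral, and the non-toral classes have different
orders. The two kinds of involutions have traces $-4$ and $20$ on $\fru$, so
\[
|F|\dim\fru^F=32+24|A_F|-4|F| .
\]
Hence $|F|$ and $\dim\fru^F$ determine $|A_F|$, and with it the class of a toral $F$.
\end{proof}

\section{$\E_6$}\label{S:E6}

\subsection{Subgroups from $\F_4$}

We treat the three types $\E$ together. For $\fre_6$, let $Z=1$ and let $\pi$ be the identity, so that
Lemma \ref{L:levi} holds trivially. In each type, fix an elementary abelian 2-subgroup $B\supset Z$
with $\pi(B)=\langle\omega\rangle$. It has order $2^{\ell-5}$ and $\fru^B=\frf_4$. By Lemma
\ref{L:levi}(1), a group $F\supset Z$ contains a conjugate of $B$ as soon as $\pi(F)$ contains a
conjugate of $\omega$.

\begin{prop}\label{P:B}
In each of the types $\E_6,\E_7,\E_8$, the groups containing a conjugate of $B$ are exotic and form
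$12$ classes. In type $\E_7$, the group $B$ contains no root involution.
\end{prop}

\begin{proof}
If $F\supset B$, then $\pi(F)=\langle\omega\rangle\times K$ with $K\subset\F_4$, by (F3). By Lemma
\ref{L:levi}(1), every class of subgroups $K$ occurs, and it determines the class of $F$. Conversely,
$|F|=|B||K|$ and $\fru^F=\frf_4^K$, so by Proposition \ref{P:F4} the class of $F$ determines that of
$K$. This gives 12 classes.

The group $B$ is not toral, since $\frf_4$ has rank $4<\ell$. The algebras $\mathfrak{sp}(4)$,
$\mathfrak{su}(8)$, $\mathfrak{so}(16)$ and $\mathfrak{so}(12)\oplus\mathfrak{sp}(1)$ have faithful
modules of dimension less than 26, so none of them contains $\frf_4$. Hence $B$ contains no Chevalley
involution, and in type $\E_7$ no root involution. In particular $B$ is exotic, and so is every group
containing it.
\end{proof}

\subsection{Other subgroups}

\begin{prop}\label{P:E6}
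An exotic subgroup of $\Aut(\fre_6)$ either contains a conjugate of $\omega$ or is conjugate to one of
$P_0,P_1,P_2$. There are $51$ classes in all.
\end{prop}

\begin{proof}
Let $F$ be exotic. If $F\not\subset G_0$, then $F\setminus G_0$ does not consist of Chevalley
involutions, so it contains a conjugate of $\omega$.

Suppose that $F\subset G_0$, and let $x\in F$ be Hermitian. The centralizer of the lift of $x$ to
$\widetilde G$ is connected and contains the lift of $F$. So $F$ acts trivially on the center of
$\fru^x$, and $x\in C_G(F)_0$ by (F3). Since $F$ is not toral, Lemma \ref{L:toral} now shows that some
root involution of $F$ lies outside $C_G(F)_0$. It is anisotropic, so $F$ is conjugate to some $P_r$.

Conversely, the $P_r$ are non-toral and contain no outer involution. So they are exotic and contain no
conjugate of $\omega$. There are 18 toral classes by Lemma \ref{L:count}(1), hence 18 split classes by
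Proposition \ref{P:split}. No class is of both kinds, because Chevalley involutions are outer. The
total is $18+18+12+3=51$.
\end{proof}

\section{$\E_7$}\label{S:E7}

\subsection{Toral and split subgroups}

For $V\subset T_2$, let $V^\perp\subset\bar Q$ be its annihilator. If $t\in T_2$ is an involution and
the hyperplane $t^\perp$ contains the images of $k$ pairs of roots, then $\dim\fru^t=7+2k$. By (F4)
and Table \ref{Ta:inv} there are three cases:
\begin{itemize}
\item $z\in t^\perp$, $k=31$, and $t$ is a root involution;
\item $t^\perp\cong\cO_6^-$, $k=36$, and $t$ is a Hermitian involution;
\item $t^\perp\cong\cO_6^+$, $k=28$, and $t$ is a Chevalley involution.
\end{itemize}
So the root involutions in $T_2$, together with 1, form the hyperplane $H$ of $T_2$ annihilated by
$z$.

\begin{lemma}\label{L:E7toral}
There are $32$ toral classes, and exactly $4$ of them are split.
\end{lemma}

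\begin{proof}
We count the orbits of the orthogonal group on the subspaces $U=V^\perp$.

If $z\in U$, that is $V\subset H$, these are the orbits of subspaces in the 6-dimensional symplectic
space $\bar Q/\langle z\rangle$. Such an orbit is given by the dimension $r$ of the radical and the
rank $2s$ of the restricted form, subject to $r+s\leq3$. This gives 10 classes, none of them split.

If $z\notin U$, then $U$ lies in a hyperplane isometric to $\cO_6^-$ or $\cO_6^+$, and by Witt's
theorem its orbit is given by its isometry type. By Lemma \ref{L:count}(1), there are 18 types which
embed in $\cO_6^-$, and 4 others. Again by Witt's theorem, the former are those for which $V$ contains
a Hermitian involution. In the other 4 cases $V\setminus H$ consists of Chevalley involutions, so $V$
is split.

Conversely, if $V$ is split with base $V_0$, then the coset $V\setminus V_0$ lies outside $H$. So
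$V_0\subset H$, and $V$ contains no Hermitian involution.
\end{proof}

\subsection{Subgroups from $\E_6$}

For any $F$, let $H_F$ consist of 1 and the root involutions of $F$. Any two of these lie in a torus
by Lemma \ref{L:root}(3), and $H$ is a group. So $H_F$ is a subgroup of $F$.

Let $P_r'\subset L'$ be the lift of $P_r\subset\Int(\fre_6)$, for $r=0,1,2$. The involutions in the
maximal torus $T\cap L'$ of $L'$ are products of $h_{\alpha_1},\dots,h_{\alpha_6}$, so they lie in
$H$. Hence all involutions of $P_r'$ are root involutions, and $P'_r$ is not split. An anisotropic
root involution of $P_r$ lifts to one of $P_r'$, with the same algebra $\frs_x$, so $P'_r$ is not
toral. Thus the six groups
\begin{equation}\label{E:six}
P_r',\qquad P_r'\times Z\qquad(r=0,1,2)
\end{equation}
are exotic. The index of $H_F$ in $F$ is 1 for $P_r'$ and 2 for $P_r'\times Z$. It is at least 4 when
$F$ contains a conjugate of $B$, by Proposition \ref{P:B}. So the groups \eqref{E:six} are pairwise
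non-conjugate, and none of them contains a conjugate of $B$.

\begin{lemma}\label{L:pure}
If $F=H_F$, then $F$ is conjugate to a subgroup of $L$.
\end{lemma}

\begin{proof}
A root involution has trace 5, so $\dim\fru^F>5$. Hence a Cartan subalgebra $\frb$ of $\fru^F$ has
dimension at least 2. By (F2) we may assume that the centralizer $C$ of $\frb$ in $\widetilde G$
corresponds to a set $J$ of at most five simple roots. The preimage $\widetilde F$ of $F$ lies in $C$.
It is abelian, because any two elements of $F$ lie in a torus.

Suppose that $J$ has a component of type $\A_{m-1}$, $m\geq2$. Then the derived group of $C$ is a
direct product $\SU(m)\times C_1$. Write each $f\in\widetilde F$ as $f=f_0f_1f_2$, with
$f_0\in\SU(m)$, $f_1\in C_1$ and $f_2$ central in $C$. Commutators are computed factor by factor, so
the elements $f_0$ commute with one another and lie in a maximal torus of $\SU(m)$. The Lie algebra of
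this torus is fixed by $F$, commutes with $\frb$, and is not contained in $\frb$. This contradicts the
choice of $\frb$.

So every component of $J$ contains the branch node $\alpha_4$ and its neighbours
$\alpha_2,\alpha_3,\alpha_5$. As $|J|\leq5$, it follows that $\alpha_7\notin J$. Therefore the image
of $C$ in $G$ lies in $L$.
\end{proof}

\begin{prop}\label{P:E7}
An exotic subgroup of $\Aut(\fre_7)$ either contains a conjugate of $B$ or is conjugate to one of the
groups \eqref{E:six}. There are $78$ classes in all.
\end{prop}

\begin{proof}
Let $F$ be exotic. If it contains a Hermitian involution, we may assume that $F\supset Z$. By Lemma
\ref{L:levi} and Proposition \ref{P:E6}, $F$ then contains a conjugate of $B$ or is conjugate to some
$P_r'\times Z$.

Suppose that $F$ contains no Hermitian involution. Then $F=H_F$, since otherwise a hyperplane
containing $H_F$ would be a base of $F$. By Lemma \ref{L:pure} we may assume that $F\subset L$. The
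group $F\times Z$ is exotic, and $H_{F\times Z}=F$ has index 2 in it. By the first case, $F\times Z$
is conjugate to some $P_r'\times Z$. Hence $F$ is conjugate to $H_{P_r'\times Z}=P_r'$.

By Lemma \ref{L:E7toral} and Proposition \ref{P:split} there are $32+32-4=60$ non-exotic classes. The
total is $60+12+6=78$.
\end{proof}

\section{$\E_8$}\label{S:E8}

\begin{prop}\label{P:E8}
Every exotic subgroup of $\Aut(\fre_8)$ contains a conjugate of $B$. There are $66$ classes in all.
\end{prop}

\begin{proof}
Let $F$ be exotic. Its root involutions generate it, since a hyperplane containing all of them would
be a base. As $F$ is not toral, one of them, say $x$, is anisotropic. So some root involution $y\in F$
acts non-trivially on $\frs_x$. By Lemma \ref{L:root}(2) and (3), $xy$ is a root involution and
$\langle x,y\rangle$ is toral.

As a quadratic space, $\langle x,y\rangle$ is $\cO_2^-$, and so is $Z$. We may therefore assume that
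$\langle x,y\rangle=Z$. Then $L$ fixes the line $\frs_x\cap\fra$, whereas $\frs_x^F=0$. So
$F\not\subset L$, and $\pi(F)$ contains an outer involution. Since $\pi(F)$ is exotic by Lemma
\ref{L:levi}(2), it contains a conjugate of $\omega$. Thus $F$ contains a conjugate of $B$.

The Chevalley involutions in $T_2$ are the non-zero vectors with $q=0$. By Lemma \ref{L:count} there
are 31 toral classes, and 8 of them are split. By Proposition \ref{P:split} there are $31+31-8=54$
non-exotic classes. The total is $54+12=66$.
\end{proof}

Section \ref{S:G2} and Propositions \ref{P:F4}, \ref{P:E6}, \ref{P:E7} and \ref{P:E8} together prove
Theorem \ref{T:main}.

\end{document}
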